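# A short proof of the local limit of self-reinforced preferential attachment trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In self-reinforced preferential attachment, a vertex attracts newcomers in proportion to the sum of its past degrees, each shifted by $\delta>-1$. Bhamidi, van der Hofstad, den Hollander and Ray showed that these trees converge locally in probability to a sin-tree built from a branching process with memory. We give a short, self-contained proof of their theorem. The tree can be generated from independent instructions, and changing one instruction changes the number of fringe subtrees of a given shape by at most two. The mean of this number is found by rounding the birth times of the branching process up to integers. The argument also yields almost sure convergence and a concentration bound.

## 1. Introduction

Preferential attachment describes growing networks in which well-connected vertices collect new links fastest. In the classical rule, only the present degree matters. Dahiya and den Hollander [6] introduced a version in which the whole degree history matters, and Bhamidi, van der Hofstad, den Hollander and Ray [4] identified its local limit for all affine attachment functions.

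The memory appears to be a serious obstacle, since the degree of a vertex is no longer a Markov chain. We show that it can be absorbed into a sequence of independent choices, after which the local limit follows by elementary arguments.

### 1.1. The self-reinforced tree

Fix $\delta>-1$ and put $\gamma=2/(2+\delta)$. The tree $\mathcal T_n$ has vertex set $\{0,\dots,n\}$ and root $0$, and $\mathcal T_1$ is a single edge. Write $d(u,j)$ for the degree of $u$ in $\mathcal T_j$. Given the past, vertex $m\ge2$ chooses its parent $u<m$ with probability proportional to $\theta(u,m-1)$, where

$$
\theta(u,n)=\sum_{j=u}^n\big(d(u,j)+\delta\big)\quad(u\ge1),\qquad
\theta(0,n)=b_n+\sum_{j=1}^n\big(d(0,j)-1\big).
\tag{1.1}
$$

Here $(b_n)$ is any deterministic sequence with $0\le b_n=O(n)$.

The freedom in $b_n$ covers the different conventions for the root that appear in [4]. Starting the root's sum of shifted degrees at time $0$ gives $b_n=(1+\delta)(n+1)$ if $d(0,0)=1$. It gives $b_n=(1+\delta)n+\delta$ if $d(0,0)=0$, in which case the weights are nonnegative only for $\delta\ge-\frac12$. The total weight $n(n+1)(1+\delta/2)$ used in [4] corresponds to $b_n=n$.

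A child $c<m$ contributes to the degree of its parent at the times $c,\dots,m-1$. Therefore

$$
\theta(u,m-1)=(1+\delta)(m-u)+\sum_{c\text{ child of }u}(m-c),\qquad 1\le u<m,
\tag{1.2}
$$

where children are taken in $\mathcal T_{m-1}$. Likewise, $\theta(0,m-1)$ equals $b_{m-1}$ plus the sum of $m-c$ over the children $c\ne1$ of the root. The total weight seen by vertex $m$ is thus the positive deterministic number

$$
S_m=b_{m-1}+(1+\delta)\binom m2+\binom{m-1}2=\frac{m^2}{\gamma}+O(m).
\tag{1.3}
$$

### 1.2. Main contributions

We reprove the local limit theorem [4, Theorem 2.2] for every $\delta>-1$, and strengthen convergence in probability to almost sure convergence. The proof has two ingredients:

1. a construction of $\mathcal T_n$ from independent instructions, which gives concentration of the fringe counts;
2. a step-by-step coupling with the limiting branching process, which gives their means.

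Apart from textbook probability, the only result we quote is the bounded differences inequality.

### 1.3. Outline

Section 2 defines the limit, states the results and discusses earlier work. Section 3 reduces local convergence to counting fringe subtrees. Section 4 gives the construction from independent instructions, and Section 5 contains the proofs.

## 2. Results

### 2.1. The limiting branching process

Consider an individual that has its children at ages $\sigma_1<\sigma_2<\cdots$. Given its past, it gives birth at age $s$ at rate

$$
h(s)=\gamma\Big[(1+\delta)(1-e^{-s})+\sum_{j\ge1:\ \sigma_j<s}\big(1-e^{-(s-\sigma_j)}\big)\Big].
\tag{2.1}
$$

Put $\sigma_0=0$. Substituting $s=\sigma_{k-1}+x$ in (2.1) gives the hazard rate of $\sigma_k-\sigma_{k-1}$ prescribed in [4, Section 2.1].

**Definition 2.1 (Limiting fringe).** Let $(\mathrm{BP}(s))_{s\ge0}$ be the branching process that starts from one individual and in which all individuals reproduce independently according to (2.1). Let $T\sim\exp(1)$ be independent of $\mathrm{BP}$. We write $\varpi$ for the law of the genealogical tree of $\mathrm{BP}(T)$.

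When $\ell$ individuals are present, the total birth rate is at most

$$
\gamma\big[(1+\delta)\ell+(\ell-1)\big]\le2\ell.
\tag{2.2}
$$

Hence $\mathrm{BP}$ does not explode, and $\varpi$ is a probability measure on finite rooted trees.

### 2.2. Main results

Let $N_k(n)$ be the number of vertices of degree $k$ in $\mathcal T_n$. The terminology of the following theorem is recalled in Section 3.

**Theorem 2.2 (Local limit).** *For every $\delta>-1$, the law $\varpi$ is a fringe distribution. The trees $\mathcal T_n$ converge almost surely, and hence in probability, in the extended fringe sense to the unique sin-tree with fringe distribution $\varpi$. In particular, almost surely,*

$$
\frac{N_k(n)}n\longrightarrow\mathbb P(\sigma_{k-1}\le T<\sigma_k),\qquad k\ge1.
$$

The *fringe* $f_n(v)$ is the subtree of $\mathcal T_n$ formed by $v$ and its descendants, rooted at $v$. Write $\simeq$ for isomorphism of rooted trees, and put

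$$
M_n(\mathbf t)=\#\{0\le v\le n:\ f_n(v)\simeq\mathbf t\}.
$$

We deduce Theorem 2.2 from two estimates on these counts.

**Theorem 2.3 (Fringe counts).** *For every finite rooted tree $\mathbf t$ and $n\ge2$:*

*(a) $\mathbb P\big(|M_n(\mathbf t)-\mathbb EM_n(\mathbf t)|\ge z\big)\le2e^{-z^2/(2n)}$ for all $z>0$;*

*(b) $\mathbb EM_n(\mathbf t)=n\varpi(\mathbf t)+O(\log n)$, with a constant that may depend on $\mathbf t$.*

### 2.3. Intuition for the proof

Both estimates come from (1.2).

The amount $m-c$ that a child $c$ adds to the weight of its parent does not depend on who that parent is. The newcomer can therefore select $c$ without looking at the tree, and then attach to the parent of $c$. This is the source of independence behind (a).

For (b), run $\mathrm{BP}$ on an exponential clock. The rate (2.1) then becomes the ratio of (1.2) to (1.3), with real birth times in place of integer ones. Rounding costs $O(m^{-2})$ at step $m$, which is summable.

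### 2.4. Discussion

The model with $\delta=0$ comes from [6]. The limit object, and Theorem 2.2 with convergence in probability, are due to [4]. The proof there expands the probability of an age-marked tree, computes the corresponding density for the branching process, and matches the two expressions. It then uses a second branching process, in which edges reproduce, to check that $\varpi$ is a fringe distribution. Finally, it passes from expectations to convergence in probability through Aldous's theory of extremal fringe distributions [1].

Here the density computations are replaced by Lemma 5.1, and extremality by Lemma 4.2. The second branching process is not needed. The other two theorems of [4], on the tail exponent and on the degree of a fixed vertex, are neither used nor reproved.

The closest related model is the macroscopic delay model of Banerjee, Bhamidi, Dey and Sakanaveeti [3]. Indeed, (1.1) amounts to choosing a random earlier time and attaching preferentially in the tree of that time. Up to discretization, this is a macroscopic delay with density $2(1-x)$ on $[0,1]$. The results of [3] are stated for identically distributed delays and nonnegative shifts, and we do not use them.

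Several of our tools have precedents.

- Generating preferential attachment by copying, or by redirection to a parent, goes back to Kumar et al. [8] and Krapivsky and Redner [7]. Section 4 is an age-weighted version of this device, and a discrete counterpart of the edge branching processes in [3, 4].
- Martingale concentration was applied to degree counts in [5], and bounded differences to fringe counts of conditioned Galton–Watson trees in [10].
- Approximating a fringe by a branching process in logarithmic time also underlies [2, 3].
- Lemma 3.1 is in essence due to Aldous [1], and (5.3) is a shortened form of the computation in [4, Lemma 4.4].

## 3. Local convergence and sin-trees

Let $\mathbb T$ be the countable set of finite rooted trees up to isomorphism. For $\mathbf s,\mathbf t\in\mathbb T$, let $Q(\mathbf s,\mathbf t)$ be the number of children of the root of $\mathbf s$ whose fringe is isomorphic to $\mathbf t$. A probability measure $\pi$ on $\mathbb T$ is a *fringe distribution* if

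$$
\sum_{\mathbf s}\pi(\mathbf s)Q(\mathbf s,\mathbf t)=\pi(\mathbf t)\qquad\text{for all }\mathbf t\in\mathbb T.
$$

In that case, summing over the last coordinate shows that

$$
\pi_r(\mathbf t_0,\dots,\mathbf t_r)=\pi(\mathbf t_r)\prod_{i=1}^rQ(\mathbf t_i,\mathbf t_{i-1}),\qquad r\ge0,
\tag{3.1}
$$

are consistent probability measures. They determine the law of a nested sequence of trees, each hanging from a child of the root of the next. The union of this sequence, rooted at the root of the first tree, has a single infinite path. It is the *sin-tree with fringe distribution $\pi$*.

Write $v^{(i)}$ for the $i$-th ancestor of $v$. The *extended fringe* of $v$ of order $r$ is

$$
\big(f_n(v),f_n(v^{(1)}),\dots,f_n(v^{(r)})\big),
$$

with a dummy value if $v$ has depth less than $r$. The trees converge *in the extended fringe sense* to the sin-tree if, for every $r$, the empirical distribution of this vector converges to $\pi_r$.

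We prove this convergence in total variation, so the choice of metric on trees plays no role. In [4], each entry of the vector is recorded with the preceding entry removed, which carries the same information. The vector determines the ball of radius $r$ around $v$, so Benjamini–Schramm convergence follows as well.

**Lemma 3.1 (From fringes to extended fringes).** *Consider deterministic rooted trees with $n+1$ vertices such that $M_n(\mathbf t)/n\to\pi(\mathbf t)$ for all $\mathbf t$, where $\pi$ is a probability measure on $\mathbb T$. Let $\mu$ be the mean number of children of the root under $\pi$. Then $\mu\le1$. If $\mu=1$, then $\pi$ is a fringe distribution, and the trees converge in the extended fringe sense to its sin-tree.*

*Proof.* Counting non-root vertices through their parents gives $\sum_{\mathbf s}M_n(\mathbf s)Q(\mathbf s,\mathbf t)\le M_n(\mathbf t)$. By Fatou's lemma,

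$$
\sum_{\mathbf s}\pi(\mathbf s)Q(\mathbf s,\mathbf t)\le\pi(\mathbf t).
$$

Summing over $\mathbf t$ yields $\mu\le1$. If $\mu=1$, then equality holds for each $\mathbf t$, so $\pi$ is a fringe distribution.

The number of vertices with extended fringe $(\mathbf t_0,\dots,\mathbf t_r)$ is exactly

$$
M_n(\mathbf t_r)\prod_{i=1}^rQ(\mathbf t_i,\mathbf t_{i-1}),
$$

as one sees by choosing $v^{(r)}$ and descending one generation at a time. The empirical frequencies therefore converge pointwise to (3.1). Since (3.1) has total mass one, Scheffé's lemma gives convergence in total variation. ∎

## 4. Alternate description of the tree via independent instructions

Let $I_2,I_3,\dots$ be **independent** random instructions, where $I_m$ has the following law.

| Instruction | Range | Probability |
|---|---|---|
| attach to $0$ | | $b_{m-1}/S_m$ |
| attach to $u$ | $1\le u<m$ | $(1+\delta)(m-u)/S_m$ |
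| copy $c$, that is, attach to the parent of $c$ | $2\le c<m$ | $(m-c)/S_m$ |

These probabilities sum to one by (1.3). Start from the edge $\{0,1\}$, and let the vertices $2,3,\dots$ follow their instructions in turn.

**Lemma 4.1 (Equivalence).** *The resulting sequence of trees has the law of $(\mathcal T_n)_{n\ge1}$.*

*Proof.* Vertex $m$ becomes a child of $u$ exactly when it attaches to $u$ directly or copies a child of $u$. By (1.2) and its analogue for the root, this has conditional probability $\theta(u,m-1)/S_m$ given $I_2,\dots,I_{m-1}$. ∎

One instruction can affect the parents of many vertices. However, these vertices are all siblings, and they move together.

**Lemma 4.2 (Bounded differences).** *Changing one of $I_2,\dots,I_n$ changes $M_n(\mathbf t)$ by at most $2$.*

*Proof.* Suppose that changing $I_m$ changes the parent of $m$ from $a$ to $a'$. Let $K$ consist of $m$ and all later vertices from which a chain of copy instructions leads to $m$. The set $K$ does not depend on $I_m$. All its members have parent $a$ before the change and parent $a'$ after it. Every other non-root vertex keeps its parent, by induction on its label, because it either attaches directly or copies a vertex outside $K$.

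Let $A$ be the union of the paths from $a$ and from $a'$ to the root. These paths lie in $\{0,\dots,m-1\}$, so they are the same in both trees. If $v\notin A$, then in neither tree does the fringe of $v$ contain $a$ or $a'$. It therefore contains none of the altered edges, and is unchanged.

Fringe sizes strictly increase along a path to the root, so each of the two paths contains at most one vertex with fringe $\mathbf t$. Thus $A$ contributes $0$, $1$ or $2$ to $M_n(\mathbf t)$, both before and after the change. ∎

## 5. Proofs

### 5.1. Concentration: proof of Theorem 2.3(a)

The bounded differences inequality [9] states the following. If $Z$ is a function of $N$ independent random variables, and changing any one of them changes $Z$ by at most $L$, then

$$
\mathbb P(|Z-\mathbb EZ|\ge z)\le2\exp\big(-2z^2/(NL^2)\big).
$$

By Lemmas 4.1 and 4.2, it applies to $Z=M_n(\mathbf t)$ with $N=n-1$ and $L=2$. ∎

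### 5.2. Expected fringe counts: proof of Theorem 2.3(b)

Fix a tree $\mathbf t$ with $k$ vertices. In this subsection, constants depend only on $k$, $\delta$ and the sequence $(b_n)$.

**Lemma 5.1 (Rounding birth times).** *Uniformly in $n$ and in real $x\in(0,n]$, with $v=\lceil x\rceil$,*

$$
\mathbb P\big(f_n(v)\simeq\mathbf t\big)=\mathbb P\big(\mathrm{BP}(\log(n/x))\simeq\mathbf t\big)+O(1/v).
$$

*Proof.* The claim is trivial for $v=1$, so let $v\ge2$. There are three steps.

**1. Change of clock.** For $y\ge x$, put $B(y)=\mathrm{BP}(\log(y/x))$, and let $x_i$ be the birth time of individual $i$ on this clock. At time $y$ its age is $s=\log(y/x_i)$, so that $1-e^{-s}=(y-x_i)/y$ and $\mathrm ds=\mathrm dy/y$. By (2.1), it gives birth at rate

$$
\rho_i(y)=\frac{\gamma}{y^2}\Big[(1+\delta)(y-x_i)+\sum_{j\text{ child of }i}(y-x_j)\Big].
\tag{5.1}
$$

By (2.2), the total rate is at most $2\ell/y$ when $\ell$ individuals are present.

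Say that the two processes *agree* at an integer time $m\ge v$ if $i\mapsto\lceil x_i\rceil$ is an isomorphism from $B(m)$ onto $f_m(v)$. They agree at time $v$ unless a birth occurs in $(x,v]$, which has probability at most $2/x=O(1/v)$.

**2. One step.** Suppose that the processes agree at time $m-1$ and have at most $k$ vertices, and condition on their histories up to that time. For an individual $i$ with $u=\lceil x_i\rceil$, vertex $m$ attaches to $u$ with probability $p_i=\theta(u,m-1)/S_m$.

For $y\in(m-1,m]$ and every individual $j$, the numbers $y-x_j$ and $m-\lceil x_j\rceil$ differ by at most $1$. Comparing (5.1) with (1.2), we find that until the next birth

$$
\rho_i(y)=\frac{\gamma}{y^2}\big[\theta(u,m-1)+O(1)\big]=p_i+O(m^{-2}).
\tag{5.2}
$$

The last equality holds because $\theta(u,m-1)=O(m)$, while both $\gamma/y^2$ and $1/S_m$ equal $\gamma m^{-2}+O(m^{-3})$.

Until the second birth in $(m-1,m]$, the total rate is $O(1/m)$. Hence two or more births occur in this interval with probability $O(m^{-2})$. Integrating (5.2), the probability that exactly one birth occurs and that its parent is $i$ is

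$$
\big(1+O(1/m)\big)\big(p_i+O(m^{-2})\big)=p_i+O(m^{-2}).
$$

We can therefore couple this step so that, outside an event of probability $O(m^{-2})$, either neither tree grows or corresponding vertices each receive one child. The new birth time rounds up to $m$, so in both cases the processes agree at time $m$.

**3. Summing the errors.** With birth times and labels retained, $(B(m))_{m\ge v}$ and $(f_m(v))_{m\ge v}$ are Markov chains. Use the coupling of Step 2 as long as they agree and have at most $k$ vertices, and run them independently afterwards. The probability that the coupling fails, initially or at a later step, is at most

$$
O(1/v)+\sum_{m>v}O(m^{-2})=O(1/v).
$$

If it does not fail, then at time $n$ the trees either agree or both have more than $k$ vertices. In either case, one is isomorphic to $\mathbf t$ if and only if the other is. ∎

Now integrate Lemma 5.1 over $x\in(0,n]$. The root contributes at most $1$ to $M_n(\mathbf t)$, and $\sum_{v\le n}1/v=O(\log n)$. Hence

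$$
\mathbb EM_n(\mathbf t)=\int_0^n\mathbb P\big(\mathrm{BP}(\log(n/x))\simeq\mathbf t\big)\,\mathrm dx+O(\log n).
$$

The substitution $x=ne^{-s}$ turns the integral into

$$
n\int_0^\infty e^{-s}\,\mathbb P\big(\mathrm{BP}(s)\simeq\mathbf t\big)\,\mathrm ds=n\varpi(\mathbf t).
$$

This proves Theorem 2.3(b). ∎

### 5.3. Local convergence: proof of Theorem 2.2

Apply Theorem 2.3 with $z=2\sqrt{n\log n}$. By the Borel–Cantelli lemma and the countability of $\mathbb T$, almost surely

$$
M_n(\mathbf t)/n\to\varpi(\mathbf t)\qquad\text{for all }\mathbf t\in\mathbb T.
$$

Thus Lemma 3.1 applies to almost every realization, with $\pi=\varpi$. In particular, the mean number $\mu$ of children of the root under $\varpi$ is finite. It remains to check that $\mu=1$.

Since $T\sim\exp(1)$ and the births of the root have intensity $h$,

$$
\mu=\mathbb E\,\#\{j\ge1:\sigma_j\le T\}=\mathbb E\sum_{j\ge1}e^{-\sigma_j}=\mathbb E\int_0^\infty e^{-s}h(s)\,\mathrm ds.
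$$

Insert (2.1) and use $\int_\sigma^\infty e^{-s}(1-e^{-(s-\sigma)})\,\mathrm ds=\frac12e^{-\sigma}$ in each term. This gives

$$
\mu=\frac\gamma2\Big(1+\delta+\mathbb E\sum_{j\ge1}e^{-\sigma_j}\Big)=\frac{1+\delta+\mu}{2+\delta}.
\tag{5.3}
$$

As $\mu<\infty$ and $\delta>-1$, we conclude that $\mu=1$. By Lemma 3.1, $\varpi$ is a fringe distribution, and $\mathcal T_n$ converges almost surely in the extended fringe sense to its sin-tree.

Finally, a non-root vertex has degree $k$ exactly when the root of its fringe has $k-1$ children. The convergence in total variation for $r=0$ therefore gives, almost surely,

$$
\frac{N_k(n)}n\longrightarrow\mathbb P\big(\text{the root of }\mathrm{BP}(T)\text{ has }k-1\text{ children}\big)=\mathbb P(\sigma_{k-1}\le T<\sigma_k).\qquad∎
$$
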